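\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GCOM}{\mathcal{G}_{\rm COM}}
\newcommand{\GOM}{\mathcal{G}_{\rm OM}}
\newcommand{\GAOM}{\mathcal{G}_{\rm AOM}}
\newcommand{\ul}{\underline}

\begin{document}
\title{Contraction-minors, zones, and near-linear recognition of tope graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knauer and Marc characterized the tope graphs of complexes of oriented matroids among partial cubes by gated antipodal subgraphs, by excluded partial cube minors, and by iterated zone graphs. We sharpen all three characterizations. In the first, the graph need not be assumed to be a partial cube: convex intervals suffice. In the second, we dispense with restrictions and determine all minimal excluded contraction-minors. We do the same for oriented matroids and affine oriented matroids, which solves a problem of Knauer and Marc. In the third, it suffices to inspect the contractions and zones of any three $\Theta$-classes, and three is optimal.

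We also recognize tope sets with $N$ topes, $n$ elements and rank $r$ in time $O(r^2nN)$. This is linear in the input size for bounded rank, and within a factor $\log^2N$ of it in general.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{partial cube} is a graph that embeds isometrically into a hypercube. Its edges fall into \emph{$\Theta$-classes}, one for each coordinate used. Among the main examples are the tope graphs of oriented matroids (OMs), affine oriented matroids (AOMs), lopsided systems (LOPs), and their common generalization, the complexes of oriented matroids (COMs) of Bandelt, Chepoi, and Knauer~\cite{BCK}. A simple COM can be recovered from its tope graph, so a description of the graph classes $\GOM$, $\GAOM$, and $\GCOM$ is an axiomatization of these structures.

Extending work of Lawrence~\cite{Law}, Handa~\cite{Ha90}, and da Silva~\cite{daS}, Knauer and Marc~\cite{KM} proved that for a partial cube $G$ each of the following is equivalent to $G\in\GCOM$: all antipodal subgraphs of $G$ are gated; no member of an explicit family $\mathcal Q^-$ arises from $G$ by contracting $\Theta$-classes and restricting to halfspaces; all iterated zone graphs of $G$ are well-embedded partial cubes.

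The classes $\GOM$ and $\GAOM$ are closed under contractions but not under restrictions. For this reason~\cite[Problem~1]{KM} asks for their minimal excluded contraction-minors among antipodal and affine partial cubes, respectively. Incomplete families are given there, and the antipodal obstructions with five $\Theta$-classes go back to Handa~\cite{Ha93}. Polynomial recognition algorithms are due to Fukuda, Saito, and Tamura~\cite{FST} for OMs and to~\cite{KM} for COMs. The latter examines the convex hull of every pair of vertices. Note that questions on COMs cannot in general be reduced to OMs, since Marc~\cite{Marc} recently found graphs in $\GCOM$ that are not convex subgraphs of graphs in $\GOM$.

More is known for LOPs. By Bandelt, Chepoi, Dress, and Koolen~\cite{BCDK,BCDK2}, a set is lopsided if and only if all its contractions have connected complements, and a partial cube is lopsided as soon as the contraction and the zone of a single $\Theta$-class are. R\'onyai and M\'esz\'aros~\cite{RM} test $N$ vectors of length $n$ for lopsidedness in time $O(n^2N)$. These results are the models for ours. Neither of the two criteria carries over to COMs unchanged.

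\bigskip\noindent\textbf{Content of the paper:}
All graphs are finite. We identify a partial cube with its vertex set $T\subseteq Q=\{+,-\}^{\E}$, where $\E$ indexes the $\Theta$-classes. For any $T\subseteq Q$ and $e\in\E$, the \emph{contraction} and the \emph{zone} are
\[
\pi_eT=\{x: (x,+)\in T\text{ or }(x,-)\in T\},\qquad
\zeta_eT=\{x: (x,+)\in T\text{ and }(x,-)\in T\},
\]
where $x\in\{+,-\}^{\E\setminus e}$. A \emph{hole} of $T$ is a maximal subcube of $Q\setminus T$. The \emph{opposite} of a subcube is obtained by reversing all signs. We say that $T$ is
\begin{itemize}
\item \emph{split} if its holes are not just two opposite subcubes, and their intersection graph is disconnected or has a cut vertex whose opposite is also a hole;
\item \emph{punctured} from $T'$ if $T\subsetneq T'$ and $T$ contains all $|\E|$ neighbors in $Q$ of each vertex of $T'\setminus T$;
\item \emph{patched} if the graph induced by $Q\setminus T$ is a union of subgraphs, each induced by a lopsided set or by two opposite subcubes, no two of which have edges of the same direction.
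\end{itemize}
Let $\mathcal X$ be the class of split partial cubes that are patched or punctured from the tope set of a COM.

\begin{thm}\label{thm:main}
For a connected graph $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G\in\GCOM$;
\item[(ii)] all intervals of $G$ are convex and all antipodal subgraphs are gated;
\item[(iii)] the convex cycles of $G$ span its cycle space and all antipodal subgraphs are gated;
\item[(iv)] $G$ is a partial cube with no contraction-minor in $\mathcal X$;
\item[(v)] $G$ is a partial cube that has at most two $\Theta$-classes, or has three $\Theta$-classes whose contractions and zones are tope sets of COMs.
\end{itemize}
Every proper contraction-minor of a member of $\mathcal X$ is in $\GCOM$, and in (v) two classes would not suffice.
\end{thm}

\begin{proof}
The equivalence of (i), (ii), and (iii) is Theorem~\ref{thm:graphs}. The statements on $\mathcal X$ follow from Theorem~\ref{thm:COMlist}, and those on (v) from Lemma~\ref{lem:basic}(a) and Theorem~\ref{thm:three}.
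\end{proof}

For OMs and AOMs the lists are simpler. Call $T$ \emph{elementary} if $Q\setminus T$ is empty, a subcube, or the union of two opposite subcubes. Call it \emph{sparse} if any two distinct holes with a common direction are opposite. Finally, given a partition $\E=D_1\cup\dots\cup D_k$ with $k\geq2$, let $X_i$ be the subcube of vertices that are $-$ on $D_1,\dots,D_{i-1}$ and $+$ on $D_{i+1},\dots,D_k$. Call $T$ a \emph{staircase} if, up to reorientation, $Q\setminus T$ is the union of one of the families
\begin{equation}\label{eq:stair}
\{X_1,\dots,X_k\},\qquad \{X_1,\dots,X_k,-X_1\},\qquad \{X_1,\dots,X_k,-X_1,\dots,-X_k\}.
\end{equation}
The next theorem solves~\cite[Problem~1]{KM}.

\begin{thm}\label{thm:OMlist}
An antipodal partial cube is a minimal excluded contraction-minor for $\GOM$ if and only if it is sparse or punctured from the tope set of an OM, and is neither elementary nor a staircase. The same holds with ``affine'', $\GAOM$, and ``AOM'' in place of ``antipodal'', $\GOM$, and ``OM''.
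\end{thm}

These lists are doubly exponentially long (Corollary~\ref{cor:size}). Nevertheless, a refinement of (v) allows recognition in almost linear time. The \emph{rank} of $T$ is its VC-dimension, so it is at most $\log_2|T|$.

\begin{thm}\label{thm:algo}
Given a set $T\subseteq\{+,-\}^n$ of size $N\geq 2$ and rank $r$, one can decide in time $O(r^2nN)$ whether $T$ is the tope set of a COM, of an OM, of an AOM, or of a LOP.
\end{thm}

The input has size $nN$. We know of no earlier bound that is linear in $N$, even for OMs.

\bigskip\noindent\textbf{Structure of the paper:}
Section~\ref{sec:prelim} recalls the theorem of Knauer and Marc, on which we build, and puts it into the forms we need. Section~\ref{sec:graphs} treats graphs that are not known to be partial cubes. Sections~\ref{sec:COM} and~\ref{sec:OM} determine the excluded contraction-minors. Section~\ref{sec:zones} contains the criteria in terms of zones, and Section~\ref{sec:algo} the algorithm. Two open problems are stated in Section~\ref{sec:problems}.

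\section{Partial cubes and sets of sign-vectors}\label{sec:prelim}

Zones of partial cubes need not be isometric, so we work with arbitrary subsets of $Q$. This section fixes notation and collects reformulations of known results.

\subsection{Tope sets}

A sign-vector $X\in\{+,-,0\}^{\E}$ has support $\ul X$ and zero set $X^0$. We write $S(X,Y)=\{e:X_e=-Y_e\neq0\}$. The composition $X\circ Y$ equals $X$ on $\ul X$ and $Y$ on $X^0$, and $X\le Y$ means $X\circ Y=Y$. The subcube of $X$ is $[X]=\{v\in Q:v\geq X\}$. Sign-vectors on subsets of $\E$ are extended by zeros when convenient.

A \emph{COM} is a non-empty set $\LL$ of sign-vectors, its \emph{covectors}, such that for all $X,Y\in\LL$:
\begin{itemize}
\item[(FS)] $X\circ-Y\in\LL$;
\item[(SE)] for each $e\in S(X,Y)$, some $Z\in\LL$ has $Z_e=0$ and agrees with $X\circ Y$ outside $S(X,Y)$.
\end{itemize}
Axiom (FS) implies closure under composition. An \emph{OM} is a COM containing $0$. We call $T\subseteq Q$ a \emph{tope set} if it is empty or equals $\LL\cap Q$ for a COM $\LL$.

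For $F\subseteq\E$, the set $T|_F=\{v|_F:v\in T\}$ is a \emph{contraction} of $T$. For a sign-vector $W$, the set $T_W=(T\cap[W])|_{W^0}$ is a \emph{fiber}. It is \emph{antipodal} if $T_W=-T_W\neq\emptyset$, and \emph{gated} if $T_W=T|_{W^0}$. In a partial cube, the non-empty fibers are the convex subgraphs and these notions agree with the metric ones~\cite[Section~4]{KM}. For $T\neq\emptyset$ let
\[
\LL(T)=\{W: W\circ -v\in T\text{ for all }v\in T\}.
\]
This is the set of all $W$ for which $T_W$ is antipodal and gated, and it always satisfies (FS). We write $Q_k^{--}$ for a $k$-cube without two opposite vertices.

\begin{thm}[{\cite[Theorems 1.1 and 4.9, Lemma 5.1]{KM}}]\label{thm:KM}
A partial cube $T$ is a tope set if and only if all its antipodal fibers are gated, and then its COM is $\LL(T)$. Otherwise a fiber of a contraction of $T$ is in $\mathcal Q^-$. Every member of $\mathcal Q^-$ has a non-gated halfspace $Q_k^{--}$ with $k\geq3$.
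\end{thm}

Two non-constant coordinates are \emph{parallel} if their product is constant on $T$. To \emph{simplify} $T$, contract the constant coordinates and all but one coordinate of each parallel class. This affects neither being a tope set nor the gatedness of all antipodal fibers. The simplification of a non-empty tope set is a partial cube~\cite{BCK}, its \emph{tope graph}. Hence every fiber is connected in the tope graph.

The tope sets of OMs are the antipodal tope sets. The \emph{lopsided sets} are the tope sets whose antipodal fibers are all hypercubes. They are closed under complements, contractions, and zones~\cite{Law,BCDK}. With a new coordinate $g$, put
\[
\widetilde T=(T\times\{+\})\cup(-T\times\{-\}).
\]
A partial cube $T$ is \emph{affine} if $\widetilde T$ is a partial cube. A non-empty set $T$ is the tope set of an AOM if $\widetilde T$ is the tope set of an OM. For antipodal $T$ this just says that $T$ is the tope set of an OM. The symbols $\backslash$ and $/$ denote deletion and contraction in the sense of matroid theory, so $\pi_e$ corresponds to $\backslash e$.

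\begin{lem}\label{lem:basic}
Let $T\subseteq Q$.
\begin{itemize}
\item[(a)] Contractions, fibers, and zones of tope sets are tope sets.
\item[(b)] $T$ is a tope set if and only if all its antipodal fibers are gated.
\item[(c)] If $T$ is not a tope set, then some contraction of $T$ has a non-gated fiber $Q_k^{--}$ with $k\geq2$.
\end{itemize}
\end{lem}

\begin{proof}
If $T\ne\emptyset$ is the tope set of $\LL$, then $\pi_eT$ and $\zeta_eT$ consist of the zero-free covectors of $\LL\backslash e$ and $\LL/e$. So (a) holds because COMs are closed under these operations and under halfspaces~\cite{BCK}.

For (b) and (c) we may assume that $T$ is simplified. If $T$ is isometric, apply Theorem~\ref{thm:KM}. Otherwise $T$ is not a tope set, and some fiber consists of two opposite vertices of a cube of dimension at least two. This fiber is not gated, as no coordinates are parallel. Contracting all but two of its coordinates gives a non-gated $Q_2^{--}$.
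\end{proof}

\subsection{Circuits}

A sign-vector $X$ is \emph{missing} in $T$ if $[X]\cap T=\emptyset$. As in~\cite{DPW}, the minimal missing sign-vectors are the \emph{circuits} of $T$. They form an antichain $\C(T)$, and their subcubes are the holes. For an OM they are the usual signed circuits.

Let $\C$ be any antichain of sign-vectors. We regard $\C$ as a graph in which distinct $X,Y$ are adjacent if $S(X,Y)=\emptyset$. For $\C(T)$ this is the intersection graph of the holes, and it is connected if and only if $Q\setminus T$ is. The empty graph counts as connected. A member $X\neq0$ is \emph{reversible} if $-X\in\C$, and then $\{\pm X\}$ is an \emph{opposite pair}. We call $\C$ \emph{split} if it is not an opposite pair and is disconnected or has a reversible cut vertex. Put
\[
\C^e=\{X\in\C:X_e=0\},\qquad \C_W=\{X\in\C:S(X,W)=\emptyset\}.
\]
Then $\C(\pi_eT)=\C(T)^e$, and the circuits of $T_W$ are the minimal vectors $X|_{W^0}$ with $X\in\C(T)_W$.

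We say that $\C$ has \emph{elimination} if for all $X,Y\in\C$ with $X\neq-Y$ and all $e\in S(X,Y)$, some $Z\in\C$ has $Z_e=0$ and $Z_f\in\{0,X_f,Y_f\}$ for all $f$. This property passes to $\C^e$, to $\C_W$, and to the circuits of fibers.

\begin{lem}\label{lem:paths}
Let $\C$ be an antichain with elimination. Then $\C$ is not split, and $\ul Y\subseteq\ul X$ implies $Y=\pm X$ for $X,Y\in\C$.
\end{lem}

\begin{proof}
By induction on $|S(X,Y)|$, any two members $X\ne-Y$ are joined by a path whose members $Z$ satisfy $Z_f\in\{0,X_f,Y_f\}$ for all $f$. Opposite members are joined through any third member. If $X$ is reversible and $Y\neq\pm X$, then such a path from $Y$ to $-X$ avoids $X$, because $X\not\le Y$. So $\C$ is not split. If $\ul Y\subseteq\ul X$ and $Y\neq\pm X$, then the second member of such a path from $X$ to $Y$ lies below $X$, which is impossible.
\end{proof}

The next lemma restates gatedness in terms of circuits. It is classical for OMs~\cite{OM}, and for LOPs see~\cite{BCDK2}. It serves only as a tool, and we include a proof for completeness.

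\begin{lem}\label{lem:elim}
A set $T$ is a tope set if and only if $\C(T)$ has elimination. In this case every reversible circuit of a fiber of $T$ is a circuit of $T$.
\end{lem}

\begin{proof}
Assume elimination, and let $\pm x\neq0$ be circuits of $T_W$, coming from $X,Y\in\C(T)_W$. If $X\neq-Y$, then eliminating an element of $\ul x$ yields a circuit of $T_W$ with support properly inside $\ul x$, contrary to Lemma~\ref{lem:paths}. So $X=-Y$. Hence $X$ vanishes on $\ul W$, and $x$ is a circuit of $T$. In particular every antipodal fiber is gated, so $T$ is a tope set.

Conversely, let $T$ be a tope set, let $X\neq-Y$ be circuits, and let $e\in F=S(X,Y)$. We may contract to $\E=\ul X\cup\ul Y$. Let $W$ be zero on $F$ and equal to $X\circ Y$ elsewhere. The fiber $A=T_W$ misses $x=X|_F$ and $-x$. If $A$ misses both ends of an edge of direction $e$, then the required circuit exists.

Otherwise $\pi_eA$ is a hypercube, so $A$ has a covector $V$ vanishing on $F\setminus e$. If $V_e\neq0$, then $A$ contains the whole facet $[V]$, and so contains $x$ or $-x$. Hence $V=0$. Thus $A$ is antipodal and therefore gated, so $\pm x$ are missing in $T$. This gives $X=x=-Y$, a contradiction.
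\end{proof}

\section{Antipodally gated graphs}\label{sec:graphs}

In this section $G$ is any connected graph. The \emph{interval} $I(u,v)$ consists of the vertices on shortest $u,v$-paths. A convex subgraph $A$ is \emph{antipodal} if for each $x\in A$ there is $y\in A$ with $I(x,y)=A$. It is \emph{gated} if each vertex $v$ has a \emph{gate} $v'\in A$, which lies in $I(v,x)$ for all $x\in A$. The cycle space is taken over $\mathbb F_2$.

\begin{lem}\label{lem:span}
If $G$ is bipartite and its intervals are convex, then its convex cycles span the cycle space.
\end{lem}

\begin{proof}
Let $C=x_0x_1\dots x_{2k-1}$ be a cycle that is not a sum of shorter closed walks. It suffices to show that $C$ is convex. It is isometric, since a shortcut would split it into two shorter closed walks. Each interval $I(x_i,x_{i+k})$ is convex and contains $C$, so it equals the convex hull of $C$.

If $C$ is not convex, then the hull contains a vertex $w\notin C$ with a neighbor on $C$, say $x_0$. From $d(x_1,w)=2$ and $w\in I(x_1,x_{k+1})$ we get $d(w,x_{k+1})=k-2$. Likewise $d(w,x_{k-1})=k-2$. Now the edge $wx_0$ and shortest paths from $w$ to $x_{k-1}$ and $x_{k+1}$ split $C$ into three closed walks of length $2k-2$, a contradiction.
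\end{proof}

\begin{lem}\label{lem:walls}
If $G$ is bipartite and its gated cycles span the cycle space, then $G$ is a partial cube.
\end{lem}

\begin{proof}
For an edge $uv$, let $\delta(uv)$ be the cut between the vertices closer to $u$ and those closer to $v$. Both sides are connected, so $\delta(uv)$ is a minimal non-empty cut. Let $u',v'$ be the gates of $u,v$ in a gated cycle $C$. There is a constant $c$ such that
\[
d(x,u')-d(x,v')+c=d(x,u)-d(x,v)\in\{\pm1\}\qquad\text{for all }x\in C.
\]
Taking $x=u'$ and $x=v'$ shows that either $u'=v'$, or $u'v'$ is an edge and $c=0$. So $\delta(uv)$ meets $C$ in no edge or in two opposite edges.

Being opposite in a gated cycle generates an equivalence relation on the edges. We have shown that the class of $uv$ lies in $\delta(uv)$. This class meets all gated cycles, and hence all cycles, in an even number of edges. So it is a cut, and it equals $\delta(uv)$. A shortest path starting with $uv$ does not cross $\delta(uv)$ again. Hence the distance of two vertices is the number of classes separating them, and $G$ is a partial cube.
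\end{proof}

\begin{thm}\label{thm:graphs}
Conditions (i), (ii), and (iii) of Theorem~\ref{thm:main} are equivalent.
\end{thm}

\begin{proof}
Intervals of partial cubes are convex, so Theorem~\ref{thm:KM} gives (i)$\Rightarrow$(ii). Edges are antipodal subgraphs, and a graph whose edges are gated is bipartite. Thus Lemma~\ref{lem:span} gives (ii)$\Rightarrow$(iii). Convex even cycles are antipodal, so Lemma~\ref{lem:walls} and Theorem~\ref{thm:KM} give (iii)$\Rightarrow$(i).
\end{proof}

Gatedness alone is not enough: the antipodal subgraphs of $K_{2,3}$ are its vertices and edges, and they are gated.

\section{The excluded contraction-minors for COMs}\label{sec:COM}

Call an antichain $\C$ \emph{locally eliminating} if every $\C^e$ has elimination. By Lemma~\ref{lem:elim}, $\C(T)$ has this property exactly when all $\pi_eT$ are tope sets. Elimination is known to be related to the connectivity of suitable subfamilies; see~\cite{KMS} for OMs. The key point here is that for locally eliminating antichains one condition on the whole graph suffices.

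\begin{lem}\label{lem:local}
A locally eliminating antichain $\C$ that is not split has elimination.
\end{lem}

\begin{proof}
We claim that each $\C_W$ is connected or an opposite pair. Let $W$ be a counterexample of minimal support. Then $W\neq0$. Pick $f\in\ul W$, and obtain $W'$ from $W$ by setting the entry at $f$ to zero. The family $\C_{W'}$ contains $\C_W$, so it is not an opposite pair. Hence it is connected.

A path in $\C_{W'}$ between two components of $\C_W$ has to leave $\C_W$. Its first member outside $\C_W$ has the entry $-W_f$ at $f$, so the preceding member vanishes at $f$. Thus $\C_W\cap\C^f$ meets every component of $\C_W$, and in particular it is disconnected. It has elimination, so by Lemma~\ref{lem:paths} it is an opposite pair $\{\pm X\}$. Consequently $\C_W$ has two components, one containing $X$ and one containing $-X$, and $\ul W\subseteq X^0$.

For each $h\in\ul W$, the family $\C_W\cap\C^h$ contains $\pm X$. So it is disconnected, and it equals $\{\pm X\}$. Therefore every $Y\in\C_W\setminus\{\pm X\}$ satisfies $Y\geq W$, and all neighbors of $Y$ in $\C$ belong to $\C_W$. Such a $Y$ exists, say in the component of $X$. Then $X$ separates $Y$ from $-X$ in $\C$, so $\C$ is split. This contradiction proves the claim.

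Now let $X\neq-Y$ be members of $\C$ and let $e\in S(X,Y)$. If they have a common zero, we can eliminate by hypothesis. Otherwise let $W$ be zero on $S(X,Y)$ and equal to $X\circ Y$ elsewhere. By the claim, $\C_W$ contains a path from $X$ to $Y$. Some member $Z$ of this path has $Z_e=0$, and $Z$ is as required.
\end{proof}

\begin{lem}\label{lem:big}
Let $\C$ be a locally eliminating antichain, and suppose that some $\C^h$ properly contains an opposite pair. Then $\B=\bigcup_{e\in\E}\C^e$ has elimination.
\end{lem}

\begin{proof}
Since $\B^e=\C^e$ for all $e$, it suffices to show that $\B$ is not split. By Lemma~\ref{lem:paths}, $\C^h$ is connected. It therefore contains a path between two opposite members, and this path meets every $\C^e$. Each $\C^e$ is connected or an opposite pair. In the second case it lies in $\C^h$, because opposite vectors have the same zeros. So $\B$ is connected.

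Let $Y\in\B$ be reversible. Any $\C^e$ containing $Y$ also contains $-Y$. Hence $\C^e\setminus Y$ still meets $\C^h\setminus Y$, and by Lemma~\ref{lem:paths} it is connected whenever $\C^e$ is. So $\B\setminus Y$ is connected.
\end{proof}

\begin{thm}\label{thm:COMlist}
For $T\subseteq Q$ the following are equivalent:
\begin{itemize}
\item[(a)] $T$ is not a tope set, but all $\pi_eT$ are;
\item[(b)] $T$ is split, and it is patched or punctured from a tope set.
\end{itemize}
In particular, a set is a tope set if and only if none of its contractions, itself included, is split.
\end{thm}

\begin{proof}
Assume (b). By Lemmas~\ref{lem:paths} and~\ref{lem:elim}, $T$ is not a tope set. If $T$ is punctured from $T'$, then $\pi_eT=\pi_eT'$. If $T$ is patched, then the complement $\zeta_e(Q\setminus T)$ of $\pi_eT$ is the zone of a single piece. So it is empty, lopsided, or the union of two opposite subcubes. In each case $\pi_eT$ is a tope set.

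Assume (a), and let $\C=\C(T)$. By Lemma~\ref{lem:local}, $\C$ is split. Suppose first that some $\C^h$ properly contains an opposite pair. Add to $T$ all isolated vertices of $Q\setminus T$. The resulting set $T'$ has the circuits $\bigcup_e\C^e$, so it is a tope set by Lemma~\ref{lem:big}, and $T$ is punctured from it.

Otherwise, partition $\C$ into \emph{blocks} by the equivalence relation generated by having a common zero. A block that contains an opposite pair equals this pair. Let $\B$ be a block without an opposite pair, and let $U_\B=\bigcup_{X\in\B}[X]$. The families $\C^e$ inside $\B$ are connected, so $\B$ is connected. By Lemma~\ref{lem:local} it has elimination.

If no member of $\B$ vanishes at $e$, then by connectivity $e$ is constant on $U_\B$. So every direction $e$ of an edge in $U_\B$ satisfies $\emptyset\neq\C^e\subseteq\B$. It follows that $\C(Q\setminus U_\B)=\B$. By Lemma~\ref{lem:elim}, $Q\setminus U_\B$ is a tope set whose antipodal fibers have no circuits. Hence it is lopsided, and so is $U_\B$. Different blocks use different directions, and each vertex and edge of $Q\setminus T$ lies in a hole. Thus $T$ is patched.
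\end{proof}

\section{The excluded contraction-minors for OMs and AOMs}\label{sec:OM}

In this section we prove Theorem~\ref{thm:OMlist}. Note that $\widetilde{\pi_eT}=\pi_e\widetilde T$, and that $T$ is sparse exactly when all $\pi_eT$ are elementary.

We use the classification of OMs of corank two. Their duals are planar vector configurations~\cite{OM}. Hence, once the coloops are removed, their circuits form the third family in~\eqref{eq:stair} up to reorientation, where we identify a subcube with its sign-vector. Any given element may be assumed to lie in $D_1$.

\begin{lem}\label{lem:stair}
All non-empty elementary sets and staircases are tope sets of AOMs. No other sparse set is the tope set of an AOM.
\end{lem}

\begin{proof}
A non-empty set $T$ is elementary if and only if $\widetilde T$ is the tope set of an OM of corank at most one. So let $T$ be a sparse tope set of an AOM that is not elementary. The OM of $\widetilde T$ has corank at most one after deleting any $e\in\E$. Hence it has corank two and no coloop in $\E$.

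If $g$ is a coloop, then $T$ is a staircase of the third kind. Otherwise let $g\in D_1$. One side of $g$ meets exactly the holes $X_1,\dots,X_k,-X_1$, and the other side is its negative. If $D_1\neq\{g\}$, this gives a staircase of the second kind. If $D_1=\{g\}$, then $X_1$ and $-X_1$ meet this side in single vertices, which lie in $X_2$ and $X_k$. This gives a staircase of the first kind. Conversely, every non-empty staircase arises in one of these three ways.
\end{proof}

In the affine case we have no information on $\pi_g\widetilde T$. We get around this with Las Vergnas' extension theorem~\cite[Proposition~7.1.4 and Theorem~7.1.8]{OM}, in its dual form. Let $\N$ be an OM on $\E$, and let $\tau$ map its circuits to $\{+,-,0\}$ with $\tau(-X)=-\tau(X)$. A \emph{lift} of $(\N,\tau)$ is an OM $\M$ on $\E\cup g$ such that $g$ is not a loop, $\M/g=\N$, and all $(X,\tau(X))$ are circuits of $\M$. Every $\M$ in which $g$ is not a loop is a lift of $\M/g$ for a unique $\tau$. The theorem says that $(\N,\tau)$ has at most one lift, and that it has one if its restriction to every subset of $\E$ of corank two has one.

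\begin{prop}\label{prop:affine}
Suppose that all $\pi_eT$ are tope sets of AOMs and that $T$ is not sparse. Let $T'$ be the union of $T$ and the isolated vertices of $Q\setminus T$. Then $T'$ is the tope set of an AOM.
\end{prop}

\begin{proof}
For $e\in\E$, let $\M_e$ be the loopless OM with tope set $\pi_e\widetilde T$. Then $\M_e\backslash f=\M_f\backslash e$ for distinct $e,f\in\E$. As $T$ is not sparse, some $\M_h$ has corank at least two, and so does $\M_h/g$.

Let $\D$ be the union of the circuit sets of all $\M_e/g$, viewed as sign-vectors on $\E$. By the compatibility of the $\M_e$, the family $\D^e$ is the circuit set of $\M_e/g$, and $\D$ is an antichain. By Lemma~\ref{lem:big}, $\D$ has elimination. It is symmetric, so by Lemma~\ref{lem:paths} it satisfies the circuit axioms of an OM $\N$. We have $\N\backslash e=\M_e/g$ for all $e\in\E$.

Each $X\in\D^e$ extends to a unique circuit $(X,\tau(X))$ of $\M_e$, and by compatibility $\tau(X)$ does not depend on $e$. The restriction of $(\N,\tau)$ to a proper subset of $\E$ has a lift, namely a deletion of some $\M_e$. If $\N$ itself has corank two, then $h$ is a coloop of $\N$, and adding this coloop to $\M_h$ gives a lift. So in every case $(\N,\tau)$ has a lift $\M$. By uniqueness, $\M\backslash e=\M_e$ for all $e\in\E$. In particular $\M$ is loopless.

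Let $T''$ be the positive side of $g$ in the tope set of $\M$. Then $\pi_eT''=\pi_eT$ for all $e$, so $T''$ and $T$ have the same circuits with a zero. If $T''$ had a circuit without zeros, then by Lemma~\ref{lem:paths} the set $\pi_hT''$ would be a hypercube, and $\M_h$ would have no circuits. Hence $\C(T'')=\C(T')$, and $T''=T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OMlist}]
Let $T$ be a minimal excluded contraction-minor. By Lemma~\ref{lem:stair}, it is neither elementary nor a staircase. By Proposition~\ref{prop:affine}, it is sparse or punctured from the tope set $T'$ of an AOM. If $T$ is antipodal, then so is $T'$, and $T'$ is the tope set of an OM.

Conversely, let $T$ be as described in the theorem. Then all $\pi_eT$ are tope sets of AOMs, and of OMs if $T$ is antipodal. If $T$ is sparse, it is not in $\GAOM$ by Lemma~\ref{lem:stair}. If $T$ is punctured, it has a circuit without zeros. As it is not elementary, Lemmas~\ref{lem:paths} and~\ref{lem:elim} show that it is not a tope set.
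\end{proof}

\begin{rem}\label{rem:square}\rm
The metric conditions in the lists are easy to check. Suppose that all but at most one of the sets $\pi_eT$ are isometric. Then $T$ is isometric unless some square meets it in exactly two opposite vertices. Indeed, a larger subcube of this kind would survive the contraction of any of its directions. The same applies to $\widetilde T$. For example, a set $T$ punctured from a partial cube is a partial cube if and only if it contains all vertices at distance two from each removed vertex.
\end{rem}

The four antipodal obstructions with five $\Theta$-classes~\cite{Ha93,KM} are sparse: their complements consist of two opposite stars. In general there are far more.

\begin{cor}\label{cor:size}
There are $2^{2^{n-O(\log n)}}$ non-isomorphic minimal excluded antipodal contraction-minors for $\GOM$ with $n$ $\Theta$-classes. Over all $n$, finitely many have rank at most four, and infinitely many have rank five.
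\end{cor}

\begin{proof}
If $P=-P$ has at least four vertices, at pairwise distance at least three, then $Q\setminus P$ is on the list. A maximal such $P$ has at least $2^n/n^2$ vertices. Counting its antipodal subsets and dividing by the $2^nn!$ automorphisms of $Q$ gives the first claim.

A set that is sparse or punctured from $Q$ has rank at least $n-2$. Now let a partial cube $T$ be punctured from the tope set $T'\neq Q$ of an OM, let $p\in T'\setminus T$, and let $X$ be a circuit of $T'$. By Remark~\ref{rem:square}, both $S(X,p)$ and $S(-X,p)$ have at least three elements. So $|\ul X|\geq6$, and $T$ has rank at least five. Finally, each circuit of the alternating OM of rank five on $n\geq7$ elements has three entries of each sign. So removing its two constant topes gives a member of the list of rank five.
\end{proof}

\section{Characterizations by contractions and zones}\label{sec:zones}

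We now ask what $\pi_eT$ and $\zeta_eT$ reveal about $T$. Call $e$ \emph{tight} if every subcube that contains vertices of $T$ on both sides of $e$ contains an edge of $T$ of direction $e$. In a partial cube every coordinate is tight. In a tope set, every coordinate that is not parallel to another one is tight.

Call $e$ \emph{good} if it is tight and both $\pi_eT$ and $\zeta_eT$ are tope sets. If $e$ is tight, then $\zeta_e\pi_fT=\pi_f\zeta_eT$ for $f\neq e$. Hence being tight and being good pass to the contractions and fibers that retain $e$. We write $W^e$ for $W$ with the sign at $e$ reversed.

\subsection{Three classes}

\begin{lem}\label{lem:good}
If $T$ is not a tope set, then it has a contraction $T'$ with a fiber $A=T'_W=\{+,-\}^{W^0}\setminus\{\pm p\}$, where $|W^0|\geq2$, such that the following holds. Every good coordinate $e$ of $T$ is a good coordinate of $T'$, lies in $\ul W$, and satisfies $T'_{W^e}\supsetneq A$.
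\end{lem}

\begin{proof}
Take $T'$ and the non-gated fiber $A$ from Lemma~\ref{lem:basic}(c), and let $e$ be good. Since $T'$ is not a tope set, $e$ has not been contracted, so it is good in $T'$. Some $v\in T'$ restricts to $p$ or $-p$ on $W^0$.

Suppose that $e\in W^0$. Tightness rules out $|W^0|=2$. So $\zeta_eA$ is an antipodal fiber of $\zeta_eT'$, and it misses $q=v|_{W^0\setminus e}$. But $[q]$ contains $v$ and a vertex of $A$, on different sides of $e$. By tightness, $q$ is not missing in $\zeta_eT'$. So $\zeta_eA$ is not gated, a contradiction. Hence $e\in\ul W$.

Let $A'=T'_{W^e}$. If $A'\subseteq A$, then $A$ is a non-gated antipodal fiber of $\pi_eT'$, which is impossible. So we may assume $p\in A'$. Every neighbor $p^a$ of $p$ lies in $A$. Tightness, applied to the square through $(p,W)$ with directions $a$ and $e$, gives $p^a\in A'$. Thus $p$ is a circuit of $A\cap A'$. This set is a fiber of $\zeta_eT'$, so by Lemma~\ref{lem:paths} it has no circuits other than $\pm p$. Hence $A\subsetneq A'$.
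\end{proof}

\begin{thm}\label{thm:three}
A set with three good coordinates is a tope set. There is a partial cube with two good coordinates that is not.
\end{thm}

\begin{proof}
Suppose that $T$ has three good coordinates and is not a tope set, and apply Lemma~\ref{lem:good}. Each of the three fibers $T'_{W^e}$ contains $p$ or $-p$. So we may assume that $(p,W^e)$ and $(p,W^f)$ lie in $T'$ for two good coordinates $e\neq f$. Since $(p,W)\notin T'$ and $e$ is tight, the fourth vertex of their square lies in $T'$. So $p$ is not missing in $\zeta_eT'$, and the antipodal fiber $A=A\cap T'_{W^e}$ of $\zeta_eT'$ is not gated. This is a contradiction.

For the example, let $A=\{+,-\}^3\setminus\{\pm p\}$ be a hexagon. With two more coordinates $e,f$, put
\[
T=\bigl(A\times\{(+,+),(-,+),(+,-)\}\bigr)\cup\{(p,-,+),(-p,+,-)\}.
\]
The product is isometric, and each of the two extra vertices has three neighbors in it, from which one checks that $T$ is a partial cube. Both $\pi_eT$ and $\pi_fT$ are $Q_4^{--}$, and both $\zeta_eT$ and $\zeta_fT$ are hexagons. Yet $A\times\{(+,+)\}$ is not gated.
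\end{proof}

\subsection{One class}

For the algorithm we need to know exactly what a single good coordinate fails to detect. A \emph{flat} of a non-empty tope set $R$ is the zero set of a covector. If $F$ is a flat, then $R|_F$ is the tope set of a loopless OM, whose flats are the flats of $R$ inside $F$. We denote this OM by $R|_F$ as well, and its rank by $r_R(F)$. The empty set has no flats.

Let $e$ be good, and put $M=\pi_eT$ and $H=\zeta_eT\subseteq M$. If $X$ is missing in $H$, then by tightness all vertices of $T$ above $X$ lie on the same side of $e$. Let $\sigma(X)$ be this side, or $0$ if $X$ is missing in $M$. Our first condition is:
\begin{itemize}
\item[(F)] Every flat $F$ of $H$ is a flat of $M$, and $r_M(F)\le r_H(F)+1$.
\end{itemize}
Under (F), the matroid of $H|_F$ is a quotient of that of $M|_F$. So every basis of $M|_F$ spans $H|_F$, and the two matroids coincide if their ranks do~\cite[Section~7.3]{Ox}. In that case the signed circuits coincide too, because $H\subseteq M$, and so $H|_F=M|_F$. The remaining flats of $H$, those with $r_M(F)=r_H(F)+1$, are called \emph{jumps}. Our second condition is:
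\begin{itemize}
\item[(J)] Every jump contains the support of a circuit $X$ of $H$ with $\sigma(-X)=-\sigma(X)\neq0$.
\end{itemize}

\begin{prop}\label{prop:one}
Let $e$ be good. Then $T$ is a tope set if and only if (F) and (J) hold. In this case $\sigma(-X)=-\sigma(X)$ for every circuit $X$ of $H$ supported in a flat of $H$. Moreover, the flats of $T$ are then the sets $F\cup e$ with $F$ a flat of $H$, together with the flats of $M$ that are not jumps.
\end{prop}

\begin{proof}
If $H=\emptyset$, then $e$ is constant and everything is clear. So let $H\neq\emptyset$.

Suppose that $T$ is a tope set. The flats of $M$ are the flats of $T$ with $e$ removed, and the flats of $H$ are those $F$ for which $F\cup e$ is a flat of $T$. For such an $F$, the OM $T|_{F\cup e}$ has deletion $M|_F$ and matroid contraction $H|_F$. The two ranks differ by at most one, and they agree exactly when $e$ is a coloop, that is, when $F$ is a flat of $T$. This gives (F) and the description of the flats. The antipodality of $T|_{F\cup e}$ gives $\sigma(-X)=-\sigma(X)$. In a jump, a basis of $M|_F$ supports a circuit of $H$, and this gives (J).

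Now assume (F) and (J). Say that $W\in\LL(H)$ \emph{extends} if $(W,0)\in\LL(T)$. We will show that all covectors of $H$ extend. This is clear if $F=W^0$ is not a jump, since then $T_{(W,0)}=H|_F\times\{+,-\}=T|_{F\cup e}$.

Let $F$ be a jump. Each basis $J$ of $M|_F$ supports exactly one opposite pair $\pm X_J$ of circuits of $H$. Since $M|_J$ is a hypercube, $\sigma(\pm X_J)\neq0$. Lemma~\ref{lem:paths} also gives the following.
\begin{itemize}
\item[$(*)$] If $R\subseteq M|_F$ is a tope set, then each circuit of $R$ is a circuit of $M|_F$ or is supported in a basis of $M|_F$.
\end{itemize}

\emph{Step 1: $\sigma(-X_J)=-\sigma(X_J)$ for every basis $J$ of $M|_F$.}
By (J) and $(*)$, this holds for one basis. By basis exchange, it suffices to pass from $J$ to a basis $J'$ with $|J\cup J'|=|J|+1$. On $J\cup J'$, the set $M$ has a single pair $\pm Z$ of circuits, and $H$ has corank two. Arrange the circuits of $H|_{J\cup J'}$ in a cycle as in the third family of~\eqref{eq:stair}. One of them, say $X$, satisfies $X\le Z$.

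If $Y,Y'$ are consecutive and $Y\circ Y'$ is not missing in $M$, then $\sigma(Y)=\sigma(Y')$. No third member of the cycle lies below $Y\circ Y'$, so $Y\circ Y'$ can be missing in $M$ only if $Y$ or $Y'$ is $\pm X$. Hence $\sigma$ is constant on each of the two open arcs between $X$ and $-X$. These arcs are negatives of each other.

If $Z=X$, then $\sigma(\pm X)=0$. If $Z\neq X$, then $Z\not\le X\circ Y$ for one of the two neighbors $Y$ of $X$, since the two compositions have greatest lower bound $X$. Then $\sigma(X)=\sigma(Y)$ and $\sigma(-X)=\sigma(-Y)$. In both cases the members with $\sigma\neq0$ fall into two classes, negatives of each other, on each of which $\sigma$ is constant. The two values differ because of $\pm X_J$. So they differ on $\pm X_{J'}$.

\smallskip
\emph{Step 2: every $V\in\LL(M)$ with $V^0=F$ is a covector of $H$ that extends.}
By Step~1 and $(*)$, we have $\sigma(-X)=-\sigma(X)$ for all circuits of $H|_F$. So $T|_{F\cup e}$ is antipodal. Let $R=T_{(V,0)}$. Then $\pi_eR=M|_F$ and $\zeta_eR=H_V$, and $e$ is tight in $R$.

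Fix a basis $J$ of $M|_F$. By tightness, each vertex of the cube $M|_J$ outside $H_V|_J$ occurs in $R$ on exactly one side of $e$, and adjacent such vertices occur on the same side. By Step~1, both sides occur. So the tope set $H_V|_J$ has a disconnected complement, and by Lemma~\ref{lem:paths} its circuits are an opposite pair. By Lemma~\ref{lem:elim} they are circuits of $H$.

With $(*)$ it follows that all circuits of $H_V$ are missing in $H$, so $H_V=H|_F$. Thus $R\subseteq T|_{F\cup e}$ are two sets with the same contraction and the same zone at $e$. They have the same size, and hence are equal. This proves Step~2.

\smallskip
\emph{Step 3: all covectors of $H$ extend.}
Otherwise take one that does not, with maximal zero set $F$. Then $F$ is a jump. The covectors of $H$ with zero set $F$ are the topes of the COM $\LL(H)/F$, whose tope graph is connected. By (F) and Step~2, one of them extends. So there are two adjacent ones, $V$ and $W$, of which only $V$ extends. Their edge corresponds to a covector $Z$ of $H$ with $Z^0\supsetneq F$ and $W=Z\circ-V$. By maximality $Z$ extends. As $\LL(T)$ satisfies (FS), $W$ extends too, a contradiction.

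\smallskip
Finally, suppose that $T$ is not a tope set, and take $T'$, $W$, and $A$ from Lemma~\ref{lem:good}. The fiber $A$ of $\zeta_eT'$ is antipodal, and $\zeta_eT'$ is a contraction of $H$. So $W$, with $e$ omitted, is the restriction of a covector of $H$. By Step~3, setting $W_e$ to zero gives a member of $\LL(T')$. But the corresponding fiber has the halves $A$ and $T'_{W^e}$ of different sizes, so it is not antipodal. This contradiction completes the proof.
\end{proof}

\section{Recognition in near-linear time}\label{sec:algo}

We prove Theorem~\ref{thm:algo} by applying Proposition~\ref{prop:one} recursively. Let $\E=\{1,\dots,n\}$. Form the tree with root $T$ in which a node $R$ of depth $e-1$ has the children $\pi_eR$ and $\zeta_eR$, empty sets being omitted. Since $|R|=|\pi_eR|+|\zeta_eR|$, the sets on each level have total size $N$, and there are $|R|$ leaves below $R$. Sort $T$ lexicographically, reading from the right. Then the tree can be built in time $O(nN)$. We store with each vector its one or two preimages in the parent node, and an input vector that extends it.

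Label each leaf below $R$ by the set of coordinates at which the path from $R$ takes the zone, and let $\Delta(R)$ be the family of these labels. These are the order-shattered sets of~\cite{ARS}. Membership in $\Delta(R)$ is tested in time $O(n)$.

For $I\in\Delta(R)$ we can \emph{climb along $I$}: start at the leaf and repeatedly choose a preimage, fixing the coordinates $n,n-1,\dots$ in turn, until a vector of $R$ is reached. This takes time $O(n)$. At each coordinate of $I$ both signs are available, whatever was chosen before. In particular $|I|\le r$.

A \emph{broken circuit} is the support of a circuit without its largest element. The next lemma is a form of the familiar link between topes and broken circuits; compare~\cite{DPW}.

\begin{lem}\label{lem:nbc}
Let $F$ be a flat of a tope set $R$, and let $I\subseteq F$. Then $I\in\Delta(R)$ if and only if $I$ contains no broken circuit of $R|_F$.
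\end{lem}

\begin{proof}
Let $I\in\Delta(R)$, and let $\pm X$ be circuits with $\ul X\setminus c\subseteq I$, where $c=\max\ul X$. Climb along $I$. Once the sign at $c$ is fixed, we can continue so as to end above $X$ or $-X$, which is absurd.

For the converse we may replace $R$ by an antipodal fiber with directions $F$, because $\Delta$ is monotone. The sets on the path of $I$ are then tope sets of minors of the OM $R|_F$, as long as no loop is created. Creating a loop would exhibit a broken circuit in $I$.
\end{proof}

\begin{lem}\label{lem:signtest}
Let $R$ be a node whose first coordinate $e$ is good, and suppose that its children $M=\pi_eR$ and $H=\zeta_eR$ satisfy (F). Given a basis $J\in\Delta(M)$ of $M|_F$ for each jump $F$, one can decide whether $R$ is a tope set in time $O(rn)$ per jump.
\end{lem}

\begin{proof}
Let $F$ be a jump with basis $J$, and let $m=\max J$. Test whether $J\setminus j\in\Delta(H)$ for all $j\in J\setminus m$, and skip $F$ if not.

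If $F$ is not skipped, then the circuit $X=X_J$ of $H$ has support $J$. Otherwise one of the tested sets would contain its broken circuit. We compute $X$, normalized by $X_m=+$, as follows. For $j\in J\setminus m$ in decreasing order, climb in $H$ along $J\setminus j$, using the entries of $X$ already found. The sign obtained at $j$ is $-X_j$, since otherwise the climb could be completed to a vector of $H$ above $X$. Next, climb in $M$ along $J$ to find vectors above $X$ and above $-X$. Their preimages in $R$ give $\sigma(X)$ and $\sigma(-X)$. We reject if these are equal, which is correct by Proposition~\ref{prop:one}. All this takes time $O(rn)$.

If we never reject, we accept. To justify this by (J), it suffices to show that no minimal jump $F$ is skipped. Suppose that $J\setminus j$, with $j\neq m$, contains a broken circuit $C\setminus c$ of $H|_F$. If $C$ does not span $H|_F$, then its closure is not a jump. So $C$ is also the support of a circuit of $M$, contrary to $J\in\Delta(M)$. If $C$ spans $H|_F$, then $|C|=|J|$. So $C\setminus c=J\setminus j$ contains $m$, and $c>m$. But then the fundamental circuit of $c$ in $M|_F$ yields a broken circuit in $J$, again a contradiction.
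\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We process the tree from the leaves to the root. By Lemma~\ref{lem:basic}(a), we may reject as soon as some node is not a tope set. For each accepted node $R$ we compute:
\begin{itemize}
\item its tope graph, each edge labeled by a coordinate in which its ends differ;
\item its flats, each with a basis belonging to $\Delta(R)$.
\end{itemize}
There are at most $r|R|$ edges~\cite{HLW} and at most $|\Delta(R)|=|R|$ flats. A flat is stored as a $0/1$-array that is filled from the right. It is also stored as a node of one trie, common to all flats and read from the right. Then adding a coordinate to a flat takes constant time, and equal flats have the same trie node.

Let $R$ be a node with first coordinate $e$ whose children $M$ and $H$ have been accepted, where $H$ may be empty. Call an edge of the tope graph of $M$ \emph{bad} if one end occurs in $R$ only with $e=+$ and the other only with $e=-$. The fibers of $M$ are connected, so $e$ is tight if and only if there is no bad edge.

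If there is a bad edge, with label $f$, then $R$ is a tope set exactly when $e$ is parallel to $f$. In that case the graph and the bases stay the same, and $e$ is added to the flats containing $f$.

If there is no bad edge, then $e$ is good. We check (F) by matching trie nodes and comparing the sizes of bases, and then apply Lemma~\ref{lem:signtest}. If $R$ is accepted, its edges are those of direction $e$ and the preimages of the edges of $M$. Its flats are given by Proposition~\ref{prop:one}. A flat coming from $M$ keeps its basis, and a flat $F\cup e$ receives the basis of $F$ in $H$ together with $e$.

The work at $R$ is $O(r|R|+rn|\zeta_eR|)$. The sizes $|R|$ sum to $(n+1)N$. The sizes $|\zeta_eR|$ sum to $\sum_{I\in\Delta(T)}|I|\le rN$. So the total time is $O(r^2nN)$.

An accepted set $T$ comes from an OM if and only if $\E$ is a flat, and from a LOP if and only if every flat equals its basis. For AOMs we run the algorithm on $\widetilde T$. As a union of two sets of rank $r$, it has rank at most $2r+1$.
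\end{proof}

A partial cube given as an abstract graph on $N$ vertices can be recognized and embedded in time $O(N^2)$~\cite{Epp}. So all four classes of tope graphs can be recognized in time $O(N^2\log^2N)$.

\section{Problems}\label{sec:problems}

Theorem~\ref{thm:algo} is optimal for bounded rank, but in general it leaves a factor of $r^2\le\log_2^2N$.

\begin{prob}
Can tope sets of COMs of arbitrary rank be recognized in time $O(nN)$?
\end{prob}

The family $\mathcal Q^-$ is the set of obstructions when both contractions and restrictions are allowed, and $\mathcal X$ is the set of obstructions for contractions alone. One case remains.

\begin{prob}
Describe the partial cubes outside $\GCOM$ all of whose halfspaces are in $\GCOM$.
\end{prob}

\begin{thebibliography}{99}
\small
\bibitem{ARS} R.~P. Anstee, L.~R\'onyai, and A.~Sali, \emph{Shattering news}, Graphs Combin. 18 (2002), 59--73.
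\bibitem{BCDK} H.-J. Bandelt, V.~Chepoi, A.~Dress, and J.~Koolen, \emph{Combinatorics of lopsided sets}, European J. Combin. 27 (2006), 669--689.
\bibitem{BCDK2} H.-J. Bandelt, V.~Chepoi, A.~Dress, and J.~Koolen, \emph{Geometry of ample/lopsided sets}, arXiv:2603.27835 (2026).
\bibitem{BCK} H.-J. Bandelt, V.~Chepoi, and K.~Knauer, \emph{COMs: complexes of oriented matroids}, J. Combin. Theory Ser. A 156 (2018), 195--237.
\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.
\bibitem{daS} I.~P.~F. da Silva, \emph{Axioms for maximal vectors of an oriented matroid: a combinatorial characterization of the regions determined by an arrangement of pseudohyperplanes}, European J. Combin. 16 (1995), 125--145.
\bibitem{DPW} G.~Dorpalen-Barry, N.~Proudfoot, and J.~Wang, \emph{Equivariant cohomology and conditional oriented matroids}, arXiv:2208.04855 (2022).
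\bibitem{Epp} D.~Eppstein, \emph{Recognizing partial cubes in quadratic time}, Proc. SODA 2008, 1258--1266.
\bibitem{FST} K.~Fukuda, S.~Saito, and A.~Tamura, \emph{Combinatorial face enumeration in arrangements and oriented matroids}, Discrete Appl. Math. 31 (1991), 141--149.
\bibitem{Ha90} K.~Handa, \emph{A characterization of oriented matroids in terms of topes}, European J. Combin. 11 (1990), 41--45.
\bibitem{Ha93} K.~Handa, \emph{Topes of oriented matroids and related structures}, Publ. Res. Inst. Math. Sci. 29 (1993), 235--266.
\bibitem{HLW} D.~Haussler, N.~Littlestone, and M.~K. Warmuth, \emph{Predicting $\{0,1\}$-functions on randomly drawn points}, Inform. and Comput. 115 (1994), 248--292.
\bibitem{KM} K.~Knauer and T.~Marc, \emph{On tope graphs of complexes of oriented matroids}, Discrete Comput. Geom. 63 (2020), 377--417; arXiv:1701.05525.
\bibitem{KMS} K.~Knauer, J.~J. Montellano-Ballesteros, and R.~Strausz, \emph{A graph-theoretical axiomatization of oriented matroids}, arXiv:1106.1038 (2011).
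\bibitem{Law} J.~Lawrence, \emph{Lopsided sets and orthant-intersection by convex sets}, Pacific J. Math. 104 (1983), 155--173.
\bibitem{Marc} T.~Marc, \emph{Fibers of oriented matroids, gated amalgams, and Coxeter groups}, arXiv:2612.26393 (2026).
\bibitem{Ox} J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
\bibitem{RM} L.~R\'onyai and T.~M\'esz\'aros, \emph{Some combinatorial applications of Gr\"obner bases}, in Algebraic Informatics, Lecture Notes in Comput. Sci. 6742, Springer, 2011, 65--83.
\end{thebibliography}
\end{document}
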